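\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\Cen{\mathbf{C}}
\newcommand\Nor{\mathbf{N}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Ex{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Graphical regular representations]{Graphical regular representations of prescribed valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sufficiently large nonsolvable group $G$ generated by an involution and an element of prime order has a $k$-valent graphical regular representation (GRR) for all $k$ with $5\leq k\leq|G|-6$. A sufficiently large nonabelian simple group $G$ has a $k$-valent GRR if and only if $3\leq k\leq|G|-4$. This proves a conjecture of Xia, with an order threshold independent of $k$. For an arbitrary finite group admitting a GRR, we determine the valencies of its GRRs apart from $O(\sqrt\delta)$ values, where $\delta$ is the least valency of a connected Cayley graph of the group.
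\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sabidussi~\cite{Sabidussi1957}, a finite group can be realized as the automorphism group of a regular graph of any given valency $k\geq3$. The problem is much harder if the group is required to act regularly on the vertices, in which case the graph is called a \emph{graphical regular representation (GRR)} of the group. Abelian groups of exponent greater than $2$ have no GRR. Neither do the \emph{generalized dicyclic} groups, that is, the nonabelian groups with an abelian subgroup of index $2$ inverted by an element of order $4$ outside it. A long series of papers, concluded by Godsil~\cite{Godsil1978}, shows that only thirteen other finite groups fail to have one. This classification leaves open the analogue of Sabidussi's theorem.

\begin{question}\label{que}
For which integers $k$ does a given finite group have a $k$-valent GRR?
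\end{question}

A \emph{connection set} of a group $G$ is an inverse-closed subset $S$ of $G\setminus\{1\}$, and the \emph{Cayley graph} $\Cay(G,S)$ joins each $g\in G$ to $sg$ for all $s\in S$. The GRRs of $G$ are the Cayley graphs whose only automorphisms are the right multiplications.

A group is \emph{$(2,p)$-generated} if it is generated by an involution $y$ and an element $x$ of order $p$. Building on~\cite{Godsil1983}, Xia~\cite[Theorem~1.2]{Xia2025} studied Question~\ref{que} for these groups. For $k\geq5$ he took
\begin{equation}\label{eq:xia}
R=\{x^{\pm1},\dots,x^{\pm\lfloor(k-1)/2\rfloor}\},\qquad
S=\begin{cases}R\cup\{y\}&\text{if $k$ is odd}\\ R\cup\{y,x^{-1}yx\}&\text{if $k$ is even,}\end{cases}
\end{equation}
and proved that $\Cay(G,S)$ is a GRR exactly when the stabilizer $\Aut(G,S)$ of $S$ in $\Aut(G)$ is trivial. His hypotheses are that $p\geq3\lceil k/2\rceil-2$ is prime, that $yxy\notin\langle x\rangle$, and that $G$ has no subgroup of index $2$ or $3$. We show in Proposition~\ref{prop:criterion} that the last hypothesis can be deleted and that $p>k$ is enough. Even so, to obtain a GRR in this way one needs a prime that is large compared with $k$, and one must verify that $\Aut(G,S)=1$. For nonsolvable groups, our first theorem removes both requirements by using other connection sets.

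\begin{theorem}\label{thm:small}
Let $p$ be a prime, and let $G$ be a finite nonsolvable $(2,p)$-generated group. Then $G$ has a $k$-valent GRR in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $k=4$ and $p\leq5$;
\item $k=5$ or $6$;
\item $k\geq7$ and $G$ has at least $k^2$ involutions.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:small} is proved in Section~\ref{sec:small} by explicit constructions. For larger valencies no assumption on generators is needed. Let $\delta(G)$ be the least size of an inverse-closed generating set of $G$. If $|G|\geq3$, then a GRR of $G$ and its complement are both connected. Hence the valency $k$ of a GRR satisfies
\begin{equation}\label{eq:necessary}
\delta(G)\leq k\leq|G|-1-\delta(G),
\end{equation}
and $k|G|$ is even. These necessary conditions turn out to be nearly sufficient.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $G$ be a nontrivial finite group that is neither abelian of exponent greater than $2$ nor generalized dicyclic, and let $\delta=\delta(G)$. Then $G$ has a $k$-valent GRR for every integer $k$ such that $k|G|$ is even and
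\[
\delta+C\sqrt\delta\leq k\leq|G|-1-\delta-C\sqrt\delta.
\]
\end{theorem}

The closest earlier results concern the two extremes of this problem. Xia and Zheng~\cite{XZ2023} proved that almost all Cayley graphs of such groups are GRRs, which is a statement about valencies near $|G|/2$. Leemann and de la Salle~\cite{LS2021} constructed a GRR of valency $O(d^6)$ for every $d$-generated group that is neither abelian nor generalized dicyclic and has an element of order at least $(2d)^{36}$, and one of valency $O(d^2)$ under further hypotheses. For large finite groups, Theorem~\ref{thm:general} gives valency at most $2d+O(\sqrt d)$ with no condition on element orders.

The proof of Theorem~\ref{thm:general} occupies Section~\ref{sec:general}. From~\cite{LS2021} we take Lemma~\ref{lem:LS} below and the plan of first recognizing pairs $\{g,g^{-1}\}$ and then separating $g$ from $g^{-1}$. The device of adding elements $u$ and $gu$ to put an edge into many triangles comes from~\cite{ST2019,LS2021,LS2022}, and the use of irredundant generating sets goes back at least to Babai~\cite{Babai1980}.

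Most work on Question~\ref{que} has concerned simple groups. The proof that all but finitely many nonabelian simple groups have a cubic GRR was completed by Xia, Zheng and Zhou~\cite{XZZ2022}, and Xia proposed the same statement for every valency.

\begin{conjecture}[{\cite[Conjecture~1.4]{Xia2025}}]\label{conj}
Given $k\geq3$, only finitely many finite nonabelian simple groups have no $k$-valent GRR.
\end{conjecture}

For $k\geq5$, this is verified in~\cite{Xia2025} for alternating groups and for groups of Lie type of rank at least $\max\{9,(3k-6)/2\}$. In Section~\ref{sec:simple} we combine the two theorems above with the cubic case to obtain the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ such that the following hold for every finite group $G$ of order at least $N$.
\begin{enumerate}[{\rm (a)}]
\item If $G$ is nonsolvable and $(2,p)$-generated for some prime $p$, then $G$ has a $k$-valent GRR for every $k$ with $5\leq k\leq|G|-6$.
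\item If $G$ is a nonabelian simple group, then $G$ has a $k$-valent GRR if and only if $3\leq k\leq|G|-4$.
\end{enumerate}
In particular, Conjecture~$\ref{conj}$ is true.
\end{theorem}

The condition on the order cannot be omitted in part~(b), since $\mathrm{PSL}_2(7)$ has no cubic GRR~\cite{XF2016}. For most valencies, however, there are no exceptions at all. King~\cite{King2017} showed that each finite nonabelian simple group is $(2,p)$-generated for some prime $p$, so Theorems~\ref{thm:small} and~\ref{thm:general} yield:

\begin{corollary}
There is an absolute constant $k_0$ such that every finite nonabelian simple group $G$ has a $k$-valent GRR whenever $k\in\{5,6\}$ or $k_0\leq k\leq|G|-1-k_0$.
\end{corollary}

We close with what remains open. Our constants come from a Ramsey-type theorem and are far too large to allow a list of the exceptions in Theorem~\ref{thm:main}. We do not know whether the condition $p\leq5$ is needed in Theorem~\ref{thm:small}(a), or whether $\sqrt\delta$ can be replaced by $\log(2\delta)$ in Theorem~\ref{thm:general}. A logarithmic error term would be best possible. Indeed, the linear relations on a spanning set $S$ of $d+r$ vectors in $\mathbb{F}_2^d$ form a space of dimension $r$. If $d+r>2^r$, then two vectors of $S$ occur in exactly the same relations, and their transposition extends to an automorphism of the group stabilizing $S$. Thus a GRR of $\mathbb{F}_2^d$ has valency at least $d+\log_2d$.

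\section{Preliminaries}

From now on every group is finite. For an element $g$ and a subset $X$ of a group $G$, write $[g]=\{g,g^{-1}\}$ and $X^\pm=X\cup X^{-1}$, and let $X^\ell$ be the set of products of $\ell$ elements of $X$. We call $[g]$ the \emph{class} of $g$, and write $g^h=h^{-1}gh$.

Given a connection set $S$, let $A=\Aut(\Cay(G,S))$, and let $A_1$ be the stabilizer in $A$ of the vertex $1$. A subset of $G$ is \emph{invariant} (for $S$) if $A_1$ stabilizes it, and $g\in G$ is \emph{fixed} if $\{g\}$ is invariant. Unions, intersections and differences of invariant sets are invariant. The next lemma collects standard facts from the theory of Schur rings (compare~\cite[Chapter~IV]{Wielandt1964} and~\cite[Lemma~2.3]{Xia2025}), and will often be used without reference.

\begin{lemma}\label{lem:invariant}
Let $X,X_1,\dots,X_\ell$ be invariant for $S$. Then the following hold:
\begin{enumerate}[{\rm (a)}]
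\item for $\varphi\in A$ and $g,h\in G$, we have $hg^{-1}\in X$ if and only if $\varphi(h)\varphi(g)^{-1}\in X$;
\item the number of factorizations $g=x_1\cdots x_\ell$ with $x_i\in X_i$ depends only on the $A_1$-orbit of $g$;
\item $X^{-1}$, $X_1\cdots X_\ell$ and $\langle X\rangle$ are invariant;
\item the fixed elements form a subgroup, which equals $G$ if and only if $\Cay(G,S)$ is a GRR.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $v\mapsto\varphi(vg)\varphi(g)^{-1}$ lies in $A_1$, which gives~(a). A factorization of $g$ corresponds to the sequence $1,x_\ell,x_{\ell-1}x_\ell,\dots,g$. By~(a), each $\varphi\in A_1$ maps these sequences bijectively to those for $\varphi(g)$, proving~(b). Part~(c) follows from~(b) and the case $h=1$ of~(a), and part~(d) follows from~(c).
\end{proof}

A \emph{relation} in $S$ is a word with letters in $S$ whose product is $1$. For $s\in S$, let $\tau_\ell(s)$ be the number of relations of length $\ell$ with first letter $s$. By Lemma~\ref{lem:invariant}(b), the function $\tau_\ell$ is constant on the $A_1$-orbits in $S$.

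The following is part of a theorem of Leemann and de la Salle~\cite[Theorem~7]{LS2021}.

\begin{lemma}\label{lem:LS}
Let $J=\langle Y\rangle$ be neither abelian nor generalized dicyclic, and let $P=(Y^\pm\cup\{1\})^3$. If $\varphi$ is a permutation of $J$ such that $\varphi(1)=1$ and $\varphi(tg)\in[t]\varphi(g)$ for all $t\in P$ and $g\in J$, then $\varphi$ is the identity.
\end{lemma}

Our last preliminary lemma follows by compactness from the finite unions form of Hindman's theorem~\cite{Hindman1974}.

\begin{lemma}\label{lem:unions}
There is an integer $d$ such that, whenever the nonempty subsets of $\{1,\dots,d\}$ are colored with $16$ colors, there are nonempty subsets $B_1,B_2,B_3$ with $\max B_1<\min B_2$ and $\max B_2<\min B_3$ whose seven nonempty unions all have the same color.
\end{lemma}

\section{Cayley graphs of $(2,p)$-generated groups}\label{sec:small}

Let $G$ be as in Theorem~\ref{thm:small}. Then $p$ is odd, and we may assume that $p=3$ if $G$ is $(2,3)$-generated. We begin by choosing suitable generators.

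\begin{notation}\label{not}
Let $G=\langle x,y\rangle$ with $|x|=p$ and $|y|=2$, and put
\[
y_i=x^{-i}yx^i,\quad z=yy_1y,\quad w=yz=y_1y,\quad H=\langle x\rangle,\quad D=\langle y,y_1\rangle.
\]
We require that $\langle w^2\rangle$ is not normal in $G$ and that $(xy)^3\neq1$.
\end{notation}

Such a choice is possible. If $\langle(y_jy)^2\rangle$ were normal for every $j$, then the $y_i$ would commute with one another modulo the product of these cyclic normal subgroups. As the $y_i$ generate a normal subgroup with cyclic quotient, $G$ would be solvable. So the first requirement holds after replacing $x$ by a power. If now $(xy)^3=1$, then $G=\langle xy,y\rangle$ is $(2,3)$-generated. Hence $p=3$ and $G$ is a quotient of $\mathrm{A}_4$, a contradiction.

The next lemma excludes most short relations among these elements.

\begin{lemma}\label{lem:relations}
In Notation~$\ref{not}$, the following hold:
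\begin{enumerate}[{\rm (a)}]
\item $y\notin\Nor_G(H)$, $H\cap D=1$, and $y_{-1},y_2\notin D$;
\item $|w|\geq3$, and $y$, $y_1$, $z$ are distinct;
\item if $s$ and $x^asx^b$ are involutions and $p\nmid a+b$, then $s$ inverts $x$;
\item if $x^asx^bw=1$ with $s\in\{y,z\}$ and $a,b\in\{\pm1\}$, then $s=z$, $a=b=-1$ and $|w|=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_{-1}$ or $y_2$ lies in $D$, then $x$ normalizes the dihedral group $D$. Thus the failure of any statement in~(a) would make $G$ solvable. Part~(b) holds as $w^2\neq1$, and part~(c) holds as $x^asx^b$ is conjugate to $sx^{a+b}$.

In~(d) we have $a=b$, since $w$ is not an involution. Using $w=x^{-1}yxy$, we find that $xyxw=x^2y$, and that $x^{-1}yx^{-1}w$ and $xzxw$ are conjugate to $x^{-2}(yy_{-1}y)$ and $x^2(yy_{-1}y)$ respectively. None of these is $1$, because $x$ has odd order. Hence $x^{-1}zx^{-1}yz=1$, which says that conjugation by $z$ interchanges $x^{-1}$ and $yx$. It therefore maps $y=(yx)x^{-1}$ to $x^{-1}(yx)=y_1$. Thus $zyz=yzy$, and so $|w|=3$.
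\end{proof}

Note also that a word of odd length in $y$ and $z$ is conjugate to $y$ or $z$, and so is not a relation. We now give a sufficient condition for a GRR.

\begin{lemma}\label{lem:core}
Let $S$ be a connection set of $G$ for which $[x]$ is invariant. If $y$ and $y_1$ are fixed, or if $\{y,z\}$ is invariant, then $\Cay(G,S)$ is a GRR.
\end{lemma}

\begin{proof}
We have $yxy_1=x$, while $yx^{-1}y_1\neq x^{-1}$ as $y\notin\Nor_G(H)$. Hence $[x]\cap y[x]y_1=\{x\}$. So if $y$ and $y_1$ are fixed, then $x$ is fixed and the graph is a GRR.

Suppose that $M=\{y,z\}$ is invariant. Then so is $B=[x]M[x]$. If $z$ inverts $x$, then $z=xzx\in B$, while $y\notin B$ as $y\notin\Nor_G(H)$. In this case $y$, $z$ and $y_1=yzy$ are fixed, and we are done.

Assume that $z$ does not invert $x$. By Lemma~\ref{lem:relations}(c), the involutions in $B$ are
\[
y_1,\quad y_{-1},\quad y_1y_2y_1,\quad y_{-1}yy_{-1},
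\]
and the second and third are not in $D$. If $zyz=y_{-1}yy_{-1}$, then $w^2=(yy_{-1})^2=xw^2x^{-1}$, and so $\langle w^2\rangle$ is normal in $G$, a contradiction. Since $y_1\in M^3\setminus M\subseteq\{y_1,zyz\}$, it follows that $(M^3\setminus M)\cap B=\{y_1\}$. Thus $y_1$ is fixed. The involutions in $[x]y_1[x]$ are $y$ and $y_2$, again by Lemma~\ref{lem:relations}(c). Hence $M\cap[x]y_1[x]=\{y\}$, and $y$ is fixed too.
\end{proof}

The connection sets are as follows.

\begin{construction}\label{cons}
Let $t=xy$ and $T=[x]\cup[t]$, and put
\[
S_4=[x]\cup\{y,z\},\qquad S_5=[x]\cup[w]\cup\{y\},\qquad S_6=T\cup\{y,z\}.
\]
If $k\geq7$ and $G$ has at least $k^2$ involutions, obtain $S_k$ from $S_{k-1}$ by adding any involution outside $S_{k-1}\cup S_{k-1}^2\cup TyT$.
\end{construction}

Lemma~\ref{lem:relations} gives $|T|=4$, $T\cap D=\emptyset$ and $|S_k|=k$. The required involution exists: the set $S_{k-1}\cup S_{k-1}^2$ has at most $(k-1)^2$ nonidentity elements, $TyT$ has at most $8$ elements outside $T^2$ since $\{x,t\}y=\{x,t\}$, and $(k-1)^2+8<k^2$.

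In the next two proofs we use the following consequence of $H\cap D=1$. If the letters from $H$ in a relation are cyclically consecutive and the other letters lie in $D$, then the relation splits into one in $H$ and one in $D$.

\begin{lemma}\label{lem:four}
If $p\leq5$, then $\Cay(G,S_4)$ is a GRR.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core} it suffices to show that $[x]$ is invariant. The only possible relations of length $3$ are $x^{\pm3}$, so $\tau_3$ distinguishes $[x]$ when $p=3$.

Let $p=5$. There is no relation of length $3$, so every relation of length $5$ is cyclically reduced. Those that split are $x^{\pm5}$. Up to rotation and inversion, any other has one of the forms
\[
x^asx^bs'\ \text{ with }\{|a|,|b|\}=\{1,2\},\qquad x^asx^byz\ \text{ with }|a|=|b|=1,
\]
where $s,s'\in\{y,z\}$. In the first form, both $s$ and $s'$ invert $x$ by Lemma~\ref{lem:relations}(c). Then $s=s'=z$ and $x^{a-b}=1$, which is false. In the second form, the word is $x^{-1}zx^{-1}yz$ by Lemma~\ref{lem:relations}(d). Among the ten rotations of this word and its inverse, the letters $x$, $x^{-1}$, $y$, $z$ come first $2$, $2$, $2$, $4$ times respectively. Whether or not this word is a relation, $\tau_5(s)$ is therefore odd exactly when $s\in[x]$.
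\end{proof}

\begin{lemma}\label{lem:five}
The graph $\Cay(G,S_5)$ is a GRR.
\end{lemma}

\begin{proof}
Let $U=[w]\cup\{y\}$, and let $\sigma(s)$ count the cyclically reduced relations of length $4$ with first letter $s$. Then $\sigma=\tau_4-9$ is constant on $A_1$-orbits. Such a relation that splits has all its letters in $U$. These relations are the rotations of $(yw)^2$ and $(yw^{-1})^2$, together with $w^{\pm4}$ if $|w|=4$.

Any other is a rotation of $x^aux^bv$ with $a,b\in\{\pm1\}$ and $u,v\in U$. By Lemma~\ref{lem:relations}(a) and~(d), both $u$ and $v$ lie in $[w]$. We have $a=b$, as $x$ does not normalize $\langle w\rangle$. The element $xw=yxy$ has odd order, so $w$ does not invert $x$ and $(xw)^2\neq1$. This leaves only the rotations of $(x^{-1}w)^2$ and its inverse. Consequently,
\[
\sigma(x^{\pm1})\leq1,\qquad\sigma(y)=2,\qquad\sigma(w^{\pm1})>\sigma(x^{\pm1}),
\]
and so $[x]$ and $U$ are invariant.

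The involutions in $[x]y[x]$ are $y_{\pm1}$, so $z\notin[x]y[x]$. We show that $y$ is fixed. If $|w|\neq4$, this follows by counting the relations in $U$ listed above. Suppose that $|w|=4$ and $y$ is not fixed. The orbit of an involution is inverse-closed by Lemma~\ref{lem:invariant}(c), so $A_1$ is transitive on $U$. As $\Cay(D,U)$ is a cube, $A_1$ is then transitive on the vertices $y_1$, $z$, $w^2$ at distance $2$ from $1$ in this cube. Since $y_1\in[x]U[x]$, we obtain $z\in[x]U[x]$, and hence $z\in[x][w][x]$. Lemma~\ref{lem:relations}(d) now gives $|w|=3$, a contradiction.

Thus $y$ is fixed, and $[w]y\cap[x]y[x]=\{y_1\}$ is invariant. Apply Lemma~\ref{lem:core}.
\end{proof}

\begin{lemma}\label{lem:six}
For each $k\geq6$ for which $S_k$ is defined, $\Cay(G,S_k)$ is a GRR.
\end{lemma}

\begin{proof}
The added involutions occur in no relation of length $3$, so every such relation is in $S_6$. It has at least two letters from $T$, because $T\cap D=\emptyset$ and no word of odd length in $y,z$ is a relation. If it has three, then it is $x^{\pm3}$ with $p=3$, since $t^3\neq1$ and $G=\langle x,t\rangle$ is not cyclic.

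Up to inversion, the nontrivial products of two letters from $T$ are
\[
x^2,\quad xt=x^2y,\quad xt^{-1}=y_{-1},\quad x^{-1}t^{-1}=x^{-1}yx^{-1},\quad t^2,\quad x^{-1}t=y.
\]
The first three are not in $D$, and the fourth is not an involution. Since $z=y^t$, the condition $t^2\in\{y,z\}$ would give $t^2=y$ and thus $y=x^{-2}$. So the remaining relations of length $3$ are the rotations of $x^{-1}ty$ and its inverse.

It follows that $Z=S_k\setminus(T\cup\{y\})$, on which $\tau_3$ vanishes, is invariant. The set $Y$ on which $\tau_3=2$ is $\{y\}$ if $p>3$ and $[x]\cup\{y\}$ if $p=3$. In both cases $Y\setminus Y^2=\{y\}$. Hence $y$ is fixed and $T$ is invariant. By construction $Z\cap TyT=\{z\}$, so $z$ and $y_1=yzy$ are fixed. The list of products shows that $T\cap Ty=\{x,t\}$. Finally, $yxy_1=x$, while $yty_1=xy_1yy_1\neq t$ as $w^2\neq1$. Therefore $\{x,t\}\cap y\{x,t\}y_1=\{x\}$, and $x$ is fixed.
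\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:small}$]
Apply Lemmas~\ref{lem:four}, \ref{lem:five} and~\ref{lem:six} to the sets in Construction~\ref{cons}.
\end{proof}

We end the section with the sharpening of Xia's criterion mentioned in the Introduction. Here $G$ may be solvable.

\begin{proposition}\label{prop:criterion}
Let $k\geq5$, let $p>k$ be a prime, and let $G=\langle x,y\rangle$ with $x^p=y^2=1$ and $yxy\notin\langle x\rangle$. For $S$ as in~\eqref{eq:xia}, $\Cay(G,S)$ is a GRR if and only if $\Aut(G,S)=1$.
\end{proposition}

\begin{proof}
The set $R$ consists of the $s\in S$ with $\tau_3(s)>0$, so it is invariant. The set $I=R\cup\{1\}$ consists of between $5$ and $p-2$ consecutive powers of $x$. Hence $|I\cap x^jI|=|I|-1$ exactly when $x^j\in[x]$, and so $|\Aut(\langle x\rangle,R)|=2$. Under these two conditions, \cite[Lemma~3.1]{Xia2025} states that $|A:G|=|A_1|$ divides $4$. As $p>4$, the element $x$ acts trivially on the cosets of $G$ in $A$. The core of $G$ in $A$ therefore has index at most $2$ in $G$, and the quotient of $A$ by it is a $2$-group. Thus $A=G$ if and only if $\Nor_A(G)=G$. The result follows from the equality $\Nor_A(G)=G\rtimes\Aut(G,S)$ of~\cite{Godsil1981}.
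\end{proof}

\section{GRRs of arbitrary finite groups}\label{sec:general}

This section proves Theorem~\ref{thm:general}. Throughout, $G$ is a nontrivial group of order $n$, and $\delta=\delta(G)$. All implied constants, and the meaning of ``$n$ is sufficiently large'', are independent of $G$.

The first two lemmas reduce the problem to making one generating set and $O(\sqrt\delta)$ classes invariant. Lemma~\ref{lem:sparse} does this for valencies up to $n^{1/4}$, and Lemma~\ref{lem:dense} then reaches the larger valencies. The passage from few squares to commuting elements in the first proof is related to an observation in~\cite[Section~4]{LS2022}.

\begin{lemma}\label{lem:generators}
There are an inverse-closed generating set $X$ of size $\delta$ and a subset $Q$ of $G$ with $|Q|\leq10\sqrt\delta$ such that:
\begin{enumerate}[{\rm (a)}]
\item each nonidentity element of $G$ is a product of two elements of $X$ in at most $16\sqrt\delta$ ways;
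\item if $S$ is a connection set for which $X$ is invariant and every element of $Q$ is fixed, then $\Cay(G,S)$ is a GRR.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of involutions in some inverse-closed generating set of size $\delta$, and let $L=(\delta-|I|)/2$. Call $(u_1,\dots,u_L)$ a \emph{basis} if its entries together with $I$ generate $G$. For any basis, the minimality of $\delta$ shows that $I\cup[u_1]\cup\dots\cup[u_L]$ has size $\delta$, that $u_i^2\neq1$ for all $i$, and that
\begin{equation}\label{eq:irredundant}
\text{no relation in this set has exactly one letter from some class.}
\end{equation}
A basis remains a basis if we permute its entries, or if we replace $u_i$ by a word in the entries that has exactly one letter from $[u_i]$.

Suppose that $(u_1,\dots,u_j)$ begins a basis, and let $U$ be the set of $u$ such that $(u_1,\dots,u_j,u)$ begins a basis. We claim that, for each integer $r\geq1$,
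\begin{equation}\label{eq:squares}
|\{u^2\mid u\in U\}|\geq2^r-1\quad\text{if }L-j\geq2r^2.
\end{equation}
Suppose not. We construct a basis beginning with $(u_1,\dots,u_j,a_1,\dots,a_r)$ in which the $a_i$ commute. Assume that $a_1,\dots,a_i$ have been found with $i<r$, and let $b_1,\dots,b_\ell$ be the remaining entries, so that $\ell\geq2r^2-r+1$. For each nonempty $B\subseteq\{1,\dots,\ell\}$, let $b_B$ be the product of the corresponding entries in increasing order. For $h\leq i$, both $b_B$ and $b_Ba_h$ lie in $U$, and
\[
a_h^{b_B}=b_B^{-2}(b_Ba_h)^2a_h^{-1}.
\]
Hence $(a_1^{b_B},\dots,a_i^{b_B})$ takes at most $2^{2ri}<2^\ell-1$ values. Choose $B\neq B'$ giving the same value. Then $a_{i+1}=b_Bb_{B'}^{-1}$ commutes with $a_1,\dots,a_i$, and it can replace an entry whose index lies in just one of $B$ and $B'$. This completes the construction. The $2^r-1$ products of nonempty subsets of $\{a_1,\dots,a_r\}$ lie in $U$, and so does the quotient of any two of them. No element of $U$ has square $1$, so these commuting products have distinct squares. This proves~\eqref{eq:squares}.

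We now choose a basis in consecutive blocks. When $\ell$ entries remain to be chosen, the next block $(v_1,\dots,v_r)$ has length $r=\max\{1,\lfloor\sqrt{\ell/3}\rfloor\}\geq\sqrt\ell/4$. Let $v_1$ be any possible next entry. For $1\leq i<r$, choose $v_{i+1}$ so that its square differs from $v_1^2,\dots,v_i^2$ and from
\[
(v_1\cdots v_i)^{-1}v_1^{\epsilon_1}\cdots v_i^{\epsilon_i}\qquad\text{for all }(\epsilon_1,\dots,\epsilon_i)\in\{\pm1\}^i\setminus\{(1,\dots,1)\}.
\]
This is possible by~\eqref{eq:squares}, since $\ell-i\geq2r^2$ and $i+2^i-1<2^r-1$. By induction on $i$, the element $v_1\cdots v_i$ has only one factorization in $[v_1]\cdots[v_i]$. Each block lowers $\sqrt\ell$ by at least $r/(2\sqrt\ell)\geq1/8$, so there are at most $8\sqrt\delta$ blocks. Let $X$ be the union of $I$ and the classes of the entries of this basis.

Let $g\neq1$. If $g=ab$ with $a,b\in X$ in different classes, then by~\eqref{eq:irredundant} every such factorization of $g$ uses these two classes, and there are at most four. Otherwise every factorization is $g=a^2$, and each block supplies at most two such $a$. This proves~(a).

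Let $[g_0],\dots,[g_{f-1}]$ be the classes in $X$. For $B\subseteq\{0,\dots,f-1\}$, let $X_B$ be the union of the corresponding classes, and let $g_B$ be the product of the corresponding $g_i$ in increasing order. Let $Q$ consist of the products $v_1\cdots v_r$ of the blocks and of the $\lceil\log_2f\rceil$ elements $g_B$ for which $B$ is the set of indices with a given binary digit equal to $1$. Then $|Q|\leq10\sqrt\delta$.

Let $S$ be as in~(b), and let $B$ be one of these sets. By~\eqref{eq:irredundant}, a word in $X$ with product $g_B$ involves every class in $X_B$. Hence the vertices on walks of length $|B|$ from $1$ to $g_B$ in $\Cay(G,X)$ generate $\langle X_B\rangle$. They form an invariant set, so $X\cap\langle X_B\rangle=X_B$ is invariant. Since the sets $B$ separate the indices, every class in $X$ is invariant. For each block, the uniqueness of the factorization of $v_1\cdots v_r$ now shows that $A_1$ fixes the walk $1,v_r,v_{r-1}v_r,\dots,v_1\cdots v_r$. So each $v_i$ is fixed. The elements of $I$ are fixed as well, and~(b) follows.
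\end{proof}

\begin{lemma}\label{lem:fix}
Suppose that $G$ is neither abelian of exponent greater than $2$ nor generalized dicyclic. Then for each $g\in G$ there is a subset $P_g$ of size at most $19^3$ such that $g$ is fixed whenever $[t]$ is invariant for all $t\in P_g$.
\end{lemma}

\begin{proof}
If $G$ has exponent $2$, take $P_g=\{g\}$. Otherwise choose noncommuting $a,b\in G$. For a subgroup $J$ containing $a$ and $b$, and for $c\in\{a,b,ab\}$, consider the following condition on all pairs $u,v\in J$ with $u\notin\Cen_J(c)$:
\[
|u|=4,\qquad v^u=v^{-1}\text{ if }v\in\Cen_J(c),\qquad uv\in\Cen_J(c)\text{ if }v\notin\Cen_J(c).
\]
As $c$ is not central in $J$, this condition implies that $J$ is generalized dicyclic. Conversely, an abelian subgroup of index $2$ in $J$ contains some $c\in\{a,b,ab\}$ and then equals $\Cen_J(c)$. So $J$ is generalized dicyclic if and only if the condition holds for one of the three elements $c$.

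For each $c$, choose a pair $u,v\in G$ violating the condition. Let $Y$ consist of these six elements and $a,b,g$. Then $J=\langle Y\rangle$ is neither abelian nor generalized dicyclic. Take $P_g=(Y^\pm\cup\{1\})^3$. If all its classes are invariant, then $J$ is invariant, and $A_1$ acts trivially on $J$ by Lemmas~\ref{lem:invariant}(a) and~\ref{lem:LS}.
\end{proof}

We shall recover the class of $ab^{-1}$ from several sets $[au]\cup[bu]$ with $u$ random. The next lemma allows unwanted products to be discarded.

\begin{lemma}\label{lem:avoid}
There is an absolute constant $\varepsilon>0$ with the following property. Let $a,b\in G$, and write $K(u)=[au]\cup[bu]$. If $g\notin K(1)^2$, then $g\notin K(u)^2$ for at least $\varepsilon n$ elements $u$ of $G$.
\end{lemma}

\begin{proof}
The condition $g\in K(u)^2$ says that one of $16$ equations in $u$ holds, and none of them holds for $u=1$. Each equation therefore either has no solution or is equivalent to
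\[
c^u=c'\qquad\text{or}\qquad ucu=c'
\]
for some constants $c\neq c'$. We show that none has solutions $u$, $v$, $w$, $uv$, $uw$, $vw$, $uvw$.

For the first type, $c^{uv}=c^v$ gives $c'=c^u=c$. For the second, let $h\in\{v,w,vw\}$. From $hch=c'=uhcuh$ we obtain $u^h=(u^{-1})^{c'}$. In particular $u^{vw}=u^w$, and so $u=u^v=(u^{-1})^{c'}$. Thus $uc'u=c'=ucu$, and again $c=c'$.

Let $d$ be as in Lemma~\ref{lem:unions}, let $h_1,\dots,h_d\in G$, and let $h_B$ be the product of the $h_i$ with $i\in B$ in increasing order. If $g\in K(h_B)^2$ for every nonempty $B$, then coloring $B$ by an equation that $h_B$ satisfies contradicts Lemma~\ref{lem:unions}. So $g\notin K(h_B)^2$ for some nonempty $B$. When the $h_i$ are independent and uniformly distributed, each $h_B$ is uniformly distributed. Hence we may take $\varepsilon=2^{-d}$.
\end{proof}

The main construction is the following.

\begin{lemma}\label{lem:sparse}
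There is an absolute constant $c$ such that the following holds for $n$ sufficiently large. Let $m\geq1$, let $P\subseteq G$ with $|P|\leq m$, and let $X$ be a connection set such that each nonidentity element of $G$ is a product of two elements of $X$ in at most $m$ ways. If $kn$ is even and $|X|+cm\leq k\leq n^{1/4}$, then there is a connection set of size $k$ for which $X$ and all classes $[t]$ with $t\in P$ are invariant.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be as in Lemma~\ref{lem:avoid}, and let $\rho(g)$ be the proportion of $u\in G$ with $u^2=g$. Call $g$ \emph{popular} if $\rho(g)>10^{-6}\varepsilon^2$. The popular elements form an inverse-closed set of bounded size. If $n$ is even, fix an involution $e$; if $n$ is odd, ignore every mention of $e$ below. Choose an inverse-closed set $E_0$ of two elements that are not popular and differ from $1$ and $e$, and put $E=E_0\cup\{e\}$. This set will serve to adjust the valency.

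Enlarge $P$ to an inverse-closed set of size $O(m)$ containing $E$ and all popular elements. Put $X_0=X\setminus P$ and $k'=k-|X_0|\geq cm$. The constant $c$ is taken large compared with the constants implied in $O(m)$.

\smallskip\noindent\emph{Step 1: random sets.}
For each $t\in P\cup\{g^2\mid g\in P\}$, reserve $17$ of the integers $1,\dots,M$, where $M=O(m)$ and each integer is reserved once. If $i$ is reserved for $t$, put $(a_i,b_i)=(t,1)$ when $|t|$ is even, and $(a_i,b_i)=(s,s^{-1})$ with $s\in\langle t\rangle$ and $s^2=t$ when $|t|$ is odd. Then $t=a_ib_i^{-1}$, and
\[
B_t:=([a_i]\cup[b_i])^2=\begin{cases}\{1\}\cup[t]\cup[t^2]&\text{if $|t|$ is even}\\ \{1\}\cup[t]&\text{if $|t|$ is odd.}\end{cases}
\]

Form a tree with root $0$ from the path $0,1,\dots,M+1$ and $k'$ further nodes $M+2,\dots,M+k'+1$ adjacent to $0$. Call these further nodes \emph{pendant}, and write $i'$ for the parent of a node $i\neq0$. Each node $i$ receives an element $u_i\in G$. Let $F_i=\{a_iu_i,b_iu_i\}$ for $1\leq i\leq M$, and $F_i=\{u_i\}$ for the other nodes. Put
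\[
K_i=F_i^\pm,\qquad L_0=K_0,\qquad L_i=K_i\cup(F_{i'}F_i)^\pm\quad(i\neq0).
\]
Thus $|L_i|\leq12$, and $L_i=[u_i]\cup[u_0u_i]$ if $i$ is pendant.

Choose $u_0,u_1,\dots$ in turn, each uniformly at random subject only to the following rules.
\begin{enumerate}[{\rm (i)}]
\item $u_0\neq e$ and $u_0^2\neq e$.
\item Let $i$ be the first node reserved for $t$. Once $u_i$ is chosen, assign the at most $16$ elements of $K_i^2\setminus B_t$ to distinct later nodes reserved for $t$. If $g$ is assigned to $j$, require $g\notin K_j^2$.
\item If $i$ is pendant, then $e\notin L_i^2$.
\end{enumerate}
By Lemma~\ref{lem:avoid}, there are at least $\varepsilon n-1$ choices for $u_0$ and at least $\varepsilon n$ for each later $u_i$. Here we use $(a,b)=(1,1)$ for~(i), and $(a,b)=(1,u_0)$ together with~(i) for~(iii).

\smallskip\noindent\emph{Step 2: choice of an outcome.}
By a \emph{term} we mean an element of $X_0\cup E$, or one of the expressions in the variables $u_i$ that define the elements of the $L_i$. There are $O(k)$ terms. Consider a product of at most three terms in which some variable occurs exactly once, counting its inverse as an occurrence. If it involves $\ell$ variables, then $\ell\leq6$ and it equals $1$ for exactly $n^{\ell-1}$ assignments. Each assignment has probability at most $(\varepsilon n-1)^{-\ell}$. As $k^3/n\leq n^{-1/4}$, with probability $1-o(1)$,
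\begin{equation}\label{eq:generic}
\begin{gathered}
\text{no product of at most three terms in which}\\
\text{some variable occurs exactly once is equal to }1.
\end{gathered}
\end{equation}

For $g\in X_0\cup E_0$, let $Z_g$ be the number of pendant nodes $i$ such that $g$ is the square of an element of $L_i$. Given $u_0$, this is binomial with $k'$ trials and success probability at most $4\rho(g)/\varepsilon$. None of these $g$ is popular, and $\sum_g\rho(g)\leq1$, so
\[
\Ex\sum_gZ_g(Z_g-1)\leq16\varepsilon^{-2}k'^2\sum_g\rho(g)^2\leq16\cdot10^{-6}k'^2.
\]
If some $Z_g\geq k'/100$, then the sum on the left is at least $k'^2/20000$, as $k'\geq200$. By Markov's inequality this has probability less than $1/3$. We may therefore fix an outcome in which~\eqref{eq:generic} holds and all $Z_g<k'/100$.

By~\eqref{eq:generic}, the $L_i$ are disjoint from one another and from $X_0\cup E\cup\{1\}$. Moreover, for every relation of length $3$ in the terms whose letters are not all in $X_0\cup E$, there is a node $i$ such that
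\begin{equation}\label{eq:triangle}
\text{two letters lie in $L_i$ and the third lies in }L_i\cup L_{i'}\cup X_0\cup E,
\end{equation}
where $L_{i'}$ is omitted if $i=0$. Indeed, take the largest $i$ for which $L_i$ contains a letter. The variable $u_i$ must occur twice, so $L_i$ contains two letters. If the third were in $L_j$ with $j\notin\{i,i'\}$, then $u_j$ would occur exactly once.

Start with $X_0\cup L_0\cup\dots\cup L_{M+1}$, and add the pendant sets $L_i$ in order for as long as the size is at most $k$. This stops before they are exhausted, at a size between $k-3$ and $k$. If $n$ is odd, then the deficit is even. So we may add an inverse-closed subset $E'$ of $E$ to obtain a connection set $S$ of size exactly $k$. Discard the unused pendant nodes.

\smallskip\noindent\emph{Step 3: $L_0$ is invariant.}
Each remaining pendant node $i$ gives a relation $u_0\cdot u_i\cdot(u_0u_i)^{-1}$. Hence
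\[
\tau_3(u_0^{\pm1})\geq\frac{k'-12(M+2)-3}{4}>\frac{k'}5.
\]
Let $s\in L_i$ with $i\neq0$. By~\eqref{eq:triangle}, a relation of length $3$ beginning with $s$ has another letter in $L_i$ or in the set belonging to the child of $i$, if there is one. So $\tau_3(s)\leq48<k'/5$.

Now let $s\in X_0\cup E'$. At most $m+6$ relations of length $3$ beginning with $s$ lie in $X_0\cup E'$. In any other, the last two letters lie in a single $L_i$. The nodes of the path account for at most $12(M+2)$ of these. If $i$ is pendant, then $s\neq e$ by~(iii). Furthermore, \eqref{eq:generic} applied to $u_0$ shows that the last two letters are both in $[u_i]$ or both in $[u_0u_i]$, so that $s$ is the square of an element of $L_i$. Hence the pendant nodes account for at most $4k'/100$ relations, and
\[
\tau_3(s)\leq m+6+12(M+2)+k'/25<k'/5.
\]
Thus $L_0$ is invariant.

\smallskip\noindent\emph{Step 4: the required sets are invariant.}
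Let $D_j$ be the union of the $L_i$ over the nodes at distance $j$ from the root, so that $D_j=L_j$ for $j\neq1$. For $0\leq j\leq M$ we claim that
\begin{equation}\label{eq:layers}
D_{j+1}=\bigl(S\cap(D_jS)^\pm\bigr)\setminus\bigl(D_j^2\cup D_0\cup\dots\cup D_j\bigr).
\end{equation}
By~\eqref{eq:triangle}, an element of $S\cap(D_jS)^\pm$ either lies in $D_h$ with $|h-j|\leq1$, or lies in $X_0\cup E'$ and in $D_j^2$. So the right side is contained in the left. Conversely, let $i$ be at distance $j+1$ from the root, and let $v\in F_{i'}$ and $v'\in F_i$. Then $vv'$ and $v'=v^{-1}(vv')$ lie in $D_jS$. Also $D_{j+1}\cap D_j^2=\emptyset$ by~\eqref{eq:generic}. This proves~\eqref{eq:layers}, and by induction every $D_j$ is invariant.

For $1\leq i\leq M$ we have $K_i=D_i\cap D_{i+1}^2$. Indeed, $v=(vv')v'^{-1}$ for $v\in F_i$ and $v'\in F_{i+1}$, whereas each element of $D_i\setminus K_i$ involves exactly once a variable other than $u_i$ and $u_{i+1}$. So $K_i$ is invariant.

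Let $Y_t$ be the intersection of the sets $K_i^2$ over the nodes reserved for $t$. It is invariant, and $[t]\subseteq Y_t\subseteq B_t$ by~(ii). For $t\in P$ it follows that $[t]=Y_t\setminus\{1\}$ if $|t|>1$ is odd, and that
\[
[t]=Y_t\setminus\langle t^2\rangle=Y_t\setminus\langle Y_{t^2}\rangle
\]
if $|t|$ is even. Hence every class in $P$ is invariant. Finally, $X_0=S\setminus(P\cup\bigcup_jD_j)$ is invariant, and so is $X=X_0\cup(X\cap P)$.
\end{proof}

For larger valencies, accidental triangles can no longer be avoided. We control their number instead.

\begin{lemma}\label{lem:dense}
Let $n$ be sufficiently large, and let $S_0$ be a connection set of size $m$ with $1\leq m\leq(\log n)^2$. If $n^{1/4}\leq k\leq n/2$ and $k\equiv m\pmod2$, then there is a connection set of size $k$ for which $S_0$ is invariant.
\end{lemma}

\begin{proof}
Put $\lambda=k^{2/3}$ and $q=\lambda/n$. Select each class of $G$ with probability $\theta$, and for each $(s,v)\in S_0\times G$ select the set $[v]\cup[sv]$ with probability $q$, all independently. Call these indexed sets \emph{pieces}, write $p_B$ for the probability of selecting the piece $B$, and let $Y$ be the union of the selected pieces. Let $\xi_v$ be the indicator of $v\in Y$.

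Each element lies in at most $4m$ pieces of the second kind, so $\Ex\xi_v=\theta+h(v)$ with $0\leq h(v)\leq4mq$. As $4m\lambda<k$, by continuity we can choose $\theta\leq k/n\leq1/2$ such that $\Ex|Y|=k$.

For $g\in G$, let $r_Y(g)=|\{v\in Y\mid gv\in Y\}|=\sum_v\xi_v\xi_{gv}$. Put
\[
\mu=\theta^2n+2\theta\sum_vh(v)\qquad\text{and}\qquad\gamma(g)=\sum_v\Cov(\xi_v,\xi_{gv}).
\]
Since $\sum_vh(v)h(gv)\leq16m^2\lambda^2/n=o(\lambda)$, we have $\Ex r_Y(g)=\mu+\gamma(g)+o(\lambda)$ uniformly in $g$. For any $v,v'\in G$,
\[
\Cov(\xi_v,\xi_{v'})=\Pr(v,v'\notin Y)\Bigl(1-\prod_{B\ni v,v'}(1-p_B)\Bigr).
\]
This lies between $0$ and $\sum_{B\ni v,v'}p_B$. If $v'=sv$ with $s\in S_0$, then it is at least $(1/2-4mq)^2q\geq q/5$. Hence $\gamma(s)\geq\lambda/5$ for $s\in S_0$, while
\[
\sum_g\gamma(g)\leq\sum_Bp_B|B|^2\leq2\theta n+16m\lambda\leq3k.
\]
So the inverse-closed set $W=\{g\in G\mid\gamma(g)>\lambda/10\}$ contains $S_0$, and $|W|\leq30k^{1/3}=o(\lambda)$.

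Each summand $\xi_v\xi_{gv}$ of $r_Y(g)$ depends on at most $10m$ pieces, and each piece affects at most $8$ summands. By greedy coloring, the summands can be divided into at most $80m$ families of independent indicators. The sum over a family has mean at most $k$. By Chernoff's inequality, it differs from its mean by more than $k^{3/5}$ with probability at most $2\exp(-k^{1/5}/3)$. As $k\geq n^{1/4}$, a union bound gives an outcome such that, for all $g\in G$,
\[
|r_Y(g)-\Ex r_Y(g)|\leq80mk^{3/5}=o(\lambda).
\]
In particular $|Y|=r_Y(1)=k+o(\lambda)$.

Remove $W\cup\{1\}$ from $Y$, and remove one involution as well if the size is then odd. Any inverse-closed set with at least two elements has an inverse-closed subset of size $2$. So by adding or removing such subsets outside $W\cup\{1\}$, we can reach the even size $k-m$. Now add $S_0$. The resulting connection set $S$ has size $k$, satisfies $S\cap W=S_0$, and differs from $Y$ in $o(\lambda)$ elements. Hence $r_S(g)=\mu+\gamma(g)+o(\lambda)$ for all $g$, and every value of $r_S$ on $S_0$ exceeds every value on $S\setminus S_0$. Since $r_S(g)$ counts the factorizations of $g$ in $S^2$, Lemma~\ref{lem:invariant}(b) shows that $S_0$ is invariant.
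\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:general}$]
Take $X$ and $Q$ from Lemma~\ref{lem:generators}, and let $P$ be the union of the sets $P_g$ of Lemma~\ref{lem:fix} over $g\in Q$. Apply Lemma~\ref{lem:sparse} with $m=\lceil10\cdot19^3\sqrt\delta\rceil$. We obtain an absolute constant $C_0$ such that, for $n$ sufficiently large, $G$ has a $k$-valent GRR whenever $kn$ is even and $\delta+C_0\sqrt\delta\leq k\leq n^{1/4}$.

Next let $kn$ be even with $n^{1/4}\leq k\leq n/2$. Let $k_1$ be the least integer with $k_1\geq\delta+C_0\sqrt\delta$ and $k_1\equiv k\pmod2$. Since $\delta\leq2\log_2n$, we have $k_1\leq(\log n)^2\leq n^{1/4}$ for $n$ sufficiently large. So there is a GRR $\Cay(G,S_0)$ of valency $k_1$. Lemma~\ref{lem:dense} gives a connection set $S$ of size $k$ for which $S_0$ is invariant. By Lemma~\ref{lem:invariant}(a),
\[
\Aut(\Cay(G,S))\leq\Aut(\Cay(G,S_0))=G.
\]

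The valencies above $n/2$ are obtained by taking complements. Finally, the hypothesis on $k$ in the theorem forces $n>C$. So choosing $C\geq C_0$ large enough ensures that $n$ is sufficiently large.
\end{proof}

\section{GRRs of finite simple groups}\label{sec:simple}

So far the classification of finite simple groups has not been used in the proofs. It enters through the next two lemmas. The first combines results of Miller on alternating groups, of Liebeck and Shalev~\cite{LiSh1996} on classical groups and of L\"ubeck and Malle~\cite{LM1999} on exceptional groups with the $(2,5)$-generation of the simple groups ${}^2\mathrm{B}_2(q)$, $\mathrm{PSp}_4(2^a)$ and $\mathrm{PSp}_4(3^a)$; see~\cite[Section~1 and Lemma~2.4]{King2017}. The second is from~\cite{XZZ2022}.

\begin{lemma}\label{lem:generation}
All but finitely many nonabelian simple groups are $(2,3)$-generated or $(2,5)$-generated.
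\end{lemma}

\begin{lemma}\label{lem:cubic}
All but finitely many nonabelian simple groups have a cubic GRR.
\end{lemma}

To apply Theorem~\ref{thm:small}(c) we need many involutions. These are provided by the argument of Dietzmann's lemma.

\begin{lemma}\label{lem:involutions}
Let $p$ be a prime, and let $G$ be a nonsolvable $(2,p)$-generated group with exactly $i$ involutions. Then $|G|\leq i\cdot(i+1)!$.
\end{lemma}

\begin{proof}
Let $G=\langle x,y\rangle$ with $|x|=p$ and $|y|=2$. The $p$ conjugates of $y$ under $\langle x\rangle$ are distinct, so $p\leq i$. The involutions generate a normal subgroup $J$ of index at most $p$. A shortest expression for an element of $J$ as a product of involutions has no repeated letter, because $ss_1\cdots s_\ell s=s_1^s\cdots s_\ell^s$ for an involution $s$. Hence $|J|\leq(i+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $C$ be as in Theorem~\ref{thm:general}, and put $k_0=\lceil3+C\sqrt3\rceil$. Let $G$ be nonsolvable and $(2,p)$-generated. Then $|G|$ is even, and $\delta(G)=3$ since $G$ is neither cyclic nor dihedral. By Theorem~\ref{thm:general}, $G$ has a $k$-valent GRR for $k_0\leq k\leq|G|-1-k_0$. If $N$ is large enough and $|G|\geq N$, then $G$ has at least $k_0^2$ involutions by Lemma~\ref{lem:involutions}. Theorem~\ref{thm:small} then supplies the valencies $5\leq k<k_0$, and the complements of these graphs supply the remaining valencies up to $|G|-6$. This proves~(a).

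Increase $N$ so that it exceeds the orders of the exceptions in Lemmas~\ref{lem:generation} and~\ref{lem:cubic}, and let $G$ be a nonabelian simple group with $|G|\geq N$. Then $G$ is $(2,p)$-generated for some $p\in\{3,5\}$, so part~(a) applies. Lemma~\ref{lem:cubic} and Theorem~\ref{thm:small}(a) give GRRs of valencies $3$ and $4$, whose complements have valencies $|G|-4$ and $|G|-5$. All other valencies are excluded by~\eqref{eq:necessary}. This proves~(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai1980}
L. Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} 11 (1980), 257--270.

\bibitem{ST2019}
M. de la Salle and R. Tessera, Characterizing a vertex-transitive graph by a large ball, \emph{J. Topol.} 12 (2019), 705--743.

\bibitem{Godsil1978}
C. D. Godsil, GRRs for nonsolvable groups, in \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, Amsterdam, 1981, 221--239.

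\bibitem{Godsil1981}
C. D. Godsil, On the full automorphism group of a graph, \emph{Combinatorica} 1 (1981), 243--256.

\bibitem{Godsil1983}
C. D. Godsil, The automorphism groups of some cubic Cayley graphs, \emph{European J. Combin.} 4 (1983), 25--32.

\bibitem{Hindman1974}
N. Hindman, Finite sums from sequences within cells of a partition of $N$, \emph{J. Combin. Theory Ser. A} 17 (1974), 1--11.

\bibitem{King2017}
C. S. H. King, Generation of finite simple groups by an involution and an element of prime order, \emph{J. Algebra} 478 (2017), 153--173.

\bibitem{LS2021}
P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms, \emph{J. Algebraic Combin.} 53 (2021), 1117--1146.

\bibitem{LS2022}
P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms: the case of infinite groups, \emph{Ann. H. Lebesgue} 5 (2022), 73--92.

\bibitem{LiSh1996}
M. W. Liebeck and A. Shalev, Classical groups, probabilistic methods, and the $(2,3)$-generation problem, \emph{Ann. of Math.} 144 (1996), 77--125.

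\bibitem{LM1999}
F. L\"ubeck and G. Malle, $(2,3)$-generation of exceptional groups, \emph{J. London Math. Soc.} 59 (1999), 109--122.

\bibitem{Sabidussi1957}
G. Sabidussi, Graphs with given group and given graph-theoretical properties, \emph{Canad. J. Math.} 9 (1957), 515--525.

\bibitem{Wielandt1964}
H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{Xia2025}
B. Xia, Graphical regular representations of $(2,p)$-generated groups, \emph{European J. Combin.} 124 (2025), 104058; arXiv:2304.00541.

\bibitem{XF2016}
B. Xia and T. Fang, Cubic graphical regular representations of $\mathrm{PSL}_2(q)$, \emph{Discrete Math.} 339 (2016), 2051--2055.

\bibitem{XZ2023}
B. Xia and S. Zheng, Asymptotic enumeration of graphical regular representations, \emph{Proc. London Math. Soc.} 127 (2023), 1424--1450.

\bibitem{XZZ2022}
B. Xia, S. Zheng and S. Zhou, Cubic graphical regular representations of some classical simple groups, \emph{J. Algebra} 612 (2022), 256--280.

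\end{thebibliography}

\end{document}
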